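\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Zm}{\mathsf{Z}}
\newcommand{\St}{\mathcal{S}}
\begin{document}
\title{Absence of clustering for any number of Feshbach resonant fermions in one-dimensional wells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study two species of fermions in a one-dimensional harmonic well, using the two-channel model of an $s$-wave Feshbach resonance. For every coupling and detuning, we prove that a mixed cluster of three or more atoms has a higher energy than separate dimers plus a Fermi sea of the unpaired atoms. The excess per pair is bounded below independently of the atom numbers. This determines the ground states of a lattice of such wells at zero tunnelling, with up to one atom of each species per site. The proof rests on an explicit lower bound for the trapped attractive Gaudin--Yang gas, which reproduces both its ideal and its strongly paired limit. For three atoms at large Feshbach coupling $\tilde\alpha$, we show that the minimum odd-parity gap is asymptotic to $\frac54\sqrt{3/\pi}\,\tilde\alpha^{-2/5}\hbar\omega$.
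\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Lattice models for cold fermions are built from the low-lying states of a single well. Near a Feshbach resonance these states involve many oscillator levels as well as closed-channel molecules, and the pair binding energy can be far larger than the level spacing. It is then not obvious which site occupations such a model should keep. If some cluster of atoms gained energy by sharing a well, a lattice of evenly distributed pairs would be unstable.

Duri\'c, Ho and Lee \cite{DHL} examined this question for a one-dimensional (1D) well by solving a truncated two-channel equation for three atoms. They found numerically that the gap $E_3-E_2-\hbar\omega/2$ against triple occupation is positive, with a minimum of about $0.2\hbar\omega$ at a dimensionless coupling $\tilde\alpha=100$. They also found a crossing between the lowest levels of opposite parity. Such a calculation cannot exclude an instability at other couplings or towards larger clusters.

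In this paper, we exclude both. Let $E(N,M)$ be the ground-state energy of a well holding $N$ atoms of one species and $M$ of the other, with $1\le M\le N$. Our main result is
\begin{equation}\label{eq:main}
E(N,M)\ \ge\ M E(1,1)+\tfrac12(N-M)^2\hbar\omega+M\Delta_0\qquad(N\ge2).
\end{equation}
Here $\Delta_0$ is strictly positive for every nonzero coupling and every detuning, and it does not depend on $N$ or $M$. The first two terms become exact at large negative detuning. We also prove that the ground state changes parity whenever $N$ is even and $M$ is odd, and we derive the asymptotic law behind the value $0.2\hbar\omega$.

The 1D two-channel model \cite{Recati} has been studied numerically for three untrapped atoms, where a parity change also occurs \cite{Baur}, and for the imbalanced gas \cite{HM}. A similar three-body crossing is known in three dimensions \cite{Kestner}. The untrapped one-channel model is solved by the Bethe ansatz \cite{Gaudin,Yang} and has no bound state larger than a dimer. This property is marginal: a trimer appears as soon as the majority atoms are heavier \cite{Kartavtsev}. Neither the trap nor the closed channel is covered by that solution. For the trapped one-channel gas there are large-$N$ and semiclassical results \cite{MaYang,Gamet}. Closest to our work is the effective theory of Backert \emph{et al.} \cite{Backert}, which gives the energy to first order in the inverse coupling. Our bounds require no expansion and no truncation.

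\section{Two-channel model for $N+M$ atoms in a well}
\label{sec:model}

We set $\hbar=m=\omega=1$ and write $P=N-M$. The Hamiltonian is
\begin{equation}\label{eq:H}
H=\int dz\Big[\sum_{\sigma=\uparrow,\downarrow}\psi_\sigma^\dagger\big(-\tfrac12\partial_z^2+\tfrac12z^2\big)\psi_\sigma
+b^\dagger\big(-\tfrac14\partial_z^2+z^2+\bar\nu\big)b
+\alpha\big(b^\dagger\psi_\downarrow\psi_\uparrow+{\rm h.c.}\big)\Big],
\end{equation}
where $b$ annihilates a point-like bosonic molecule, $\bar\nu$ is the detuning and $\alpha>0$. The numbers $N$ and $M$ include the atoms bound in molecules. For two and three atoms, (\ref{eq:H}) gives the equations solved in \cite{DHL}. In the notation used there, $d_r=\sqrt2$, $\tilde\alpha=2^{-1/4}\alpha$, $E(1,1)=E_2+\frac12$ and $E(2,1)=E_3+\frac12$. We study the excess energy
\begin{equation}\label{eq:excess}
\Delta(N,M)=E(N,M)-M\big(E_2+\tfrac12\big)-\tfrac12P^2 ,
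\end{equation}
so that $\Delta(2,1)$ is the gap of \cite{DHL}.

We also need the one-channel, or Gaudin--Yang, Hamiltonian for $\uparrow$ atoms at $x_i$ and $\downarrow$ atoms at $y_j$:
\begin{equation}\label{eq:GY}
H_\kappa=h_\kappa+\tfrac12\rho^2,\qquad
h_\kappa=-\tfrac12\nabla^2-2\kappa\sum_{i,j}\delta(x_i-y_j),\qquad \rho^2=|x|^2+|y|^2 .
\end{equation}
Its ground-state energy is denoted by $\mathcal E_\kappa(N,M)$. All Hamiltonians are understood as quadratic forms. In 1D the contact terms are infinitesimally form-bounded by the kinetic energy, so the trapped spectra are discrete.

The two models are related by completing a square. Let $\Psi_k$ be the component of a state with $M-k$ molecules. For any $\kappa_k>0$,
\begin{equation}
2\alpha\Big|\int dz\,\langle b\Psi_{k-1}|\psi_\downarrow\psi_\uparrow\Psi_k\rangle\Big|
\le\frac{\alpha^2}{2\kappa_k}(M-k+1)\|\Psi_{k-1}\|^2+2\kappa_k\int dz\,\|\psi_\downarrow\psi_\uparrow\Psi_k\|^2 .
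\end{equation}
The last integral is the expectation value of $\sum\delta(x_i-y_j)$. Summing over $k=1,\dots,M$ gives
\begin{equation}\label{eq:compare}
H\ \ge\ \bigoplus_{k=0}^M\Big[H_{\kappa_k}+h^{\rm mol}+(M-k)\,c(\kappa_{k+1})\Big],\qquad c(\kappa)=\bar\nu-\frac{\alpha^2}{2\kappa}.
\end{equation}
In the $k$th term, $H_{\kappa_k}$ acts on $(P+k,k)$ atoms and $h^{\rm mol}\ge(M-k)/2$ is the oscillator energy of the molecules. The values of $\kappa_0$ and $\kappa_{M+1}$ play no role.

To bound $H_\kappa$ we use the standard method of positive supersolutions. A fermionic wavefunction is determined by its values in the ordered region $x_1<\dots<x_N$, $y_1<\dots<y_M$, and it vanishes on the boundary. Suppose that $\Psi$ is positive and locally Lipschitz in this region, and that $(H_\kappa-E)\Psi\ge0$ there as a distribution. For a real smooth $\chi$ of compact support in the region, testing against $\chi^2/\Psi$ gives
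\begin{equation}\label{eq:super}
\langle\chi|H_\kappa-E|\chi\rangle\ \ge\ \tfrac12\int\Psi^2\,|\nabla(\chi/\Psi)|^2\ \ge\ 0 .
\end{equation}
Hence $\mathcal E_\kappa\ge E$. The next two sections provide the material for such a $\Psi$.

\section{Interlacing states}
\label{sec:interlace}

We first construct a kernel that adds one dimer to a state of the untrapped Hamiltonian $h_\kappa$. At $\kappa=0$ it reduces to two copies of the known interlacing kernel for free fermions \cite{Warren}. The coupling of the two copies is analogous to Shastry's construction for the Hubbard chain \cite{Shastry}.

Write $x'\prec x$ if $x_1<x_1'<x_2<\dots<x_{N-1}'<x_N$. A \emph{step} is a configuration with $x'\prec x$ and $y'\prec y$. List all its coordinates as $z_i$, with signs $\epsilon_i=+1$ for unprimed and $\epsilon_i=-1$ for primed coordinates. The signs of each species add up to 1. We define
\begin{equation}\label{eq:ZS}
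Z=\tfrac12\sum_i\epsilon_iz_i,\qquad
S=\sum_{i\in\uparrow}\sum_{j\in\downarrow}\epsilon_i\epsilon_j|z_i-z_j|,\qquad
n_\sigma(z)=\sum_{i\in\sigma}\epsilon_i\,\theta(z-z_i),
\end{equation}
where $\theta$ is the unit step function. For a single pair, $Z$ is the centre of mass and $S$ is the separation. In general, interlacing means that $n_\uparrow$ and $n_\downarrow$ take only the values 0 and 1. Writing $|z_i-z_j|$ as an integral of step functions, we obtain
\begin{equation}\label{eq:Sint}
S=\int dz\,\big[n_\uparrow(1-n_\downarrow)+n_\downarrow(1-n_\uparrow)\big]=\int dz\,|n_\uparrow-n_\downarrow| .
\end{equation}

The trap energy gained in a step satisfies
\begin{equation}\label{eq:stepineq}
\tfrac12(\rho^2-\rho'^2)\ \ge\ Z^2+\tfrac14S^2 .
\end{equation}
To see this, note that the difference of the two sides is translation invariant, so we may take $Z=0$. After integration by parts, the left side equals $\sum_\sigma\int dz\,|z|\,|n_\sigma-\theta|$. This is at least $\int dz\,|z|\,|n_\uparrow-n_\downarrow|$. The integral of $|z|$ over a set of length $S$ is at least $S^2/4$.

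A \emph{pattern} is a chain of $M$ steps,
\begin{equation}
s=x^{(0)}\prec\dots\prec x^{(M)}=x,\qquad \emptyset=y^{(0)}\prec\dots\prec y^{(M)}=y .
\end{equation}
The bottom row $s$ has $P$ entries. At fixed $(x,y)$, the patterns form a bounded polytope of dimension $\sum_{a=0}^{M-1}(P+2a)=M(N-1)$. Let $Z_a$ and $S_a$ belong to the $a$th step, and put $\St=\sum_aS_a$. Summing (\ref{eq:stepineq}) and using $\sum_aS_a^2\ge\St^2/M$ gives
\begin{equation}\label{eq:patternineq}
\tfrac12\rho^2\ \ge\ \sum_aZ_a^2+\tfrac12|s|^2+\frac{\St^2}{4M}.
\end{equation}

For real momenta $p=(p_1,\dots,p_M)$ and a smooth antisymmetric function $g(s)$, we now show that
\begin{equation}\label{eq:intertwine}
h_\kappa\int e^{-\kappa\St+i\sum_ap_aZ_a}\,g(s)
=\int e^{-\kappa\St+i\sum_ap_aZ_a}\Big(\tfrac14|p|^2-M\kappa^2-\tfrac12\nabla_s^2\Big)g(s)
\end{equation}
as distributions in $(x,y)$. The integrals run over all patterns, and $g$ is a constant if $P=0$. The integral on the left is locally Lipschitz in $(x,y)$, with a constant growing at most linearly in $|p|$.

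Consider one step, with momentum $p_a$. For ordered coordinates, its indicator function equals
\begin{equation}
I=\det\big[\theta(x_i-x'_{j-1})\big]\,\det\big[\theta(y_i-y'_{j-1})\big],\qquad x_0'=y_0'=-\infty .
\end{equation}
This expression is antisymmetric in each of the four groups of coordinates. Up to a constant factor, the pattern integral is therefore obtained by applying $M$ kernels $IJ$ in succession to $g$, where $J=e^{-\kappa S+ip_aZ}$. We regularise by replacing $\delta$ in $h_\kappa$ with a smooth even bump $\delta_\eta$ of width $\eta$, and $|z|$ in (\ref{eq:ZS}) with its convolution with $\delta_\eta$.

Let $\Box=\frac12\sum_i\epsilon_i\partial_i^2$. Each term of $I$ is a product of factors $\theta(z_i-z_j)$ on disjoint pairs of coordinates. Each pair belongs to one species and has opposite signs, so $\Box I=0$. The cross term that such a factor contributes to $\Box(IJ)$ is proportional to $\delta(z_i-z_j)(\partial_i+\partial_j)J$. It vanishes, because the two coordinates cancel from both $S$ and $Z$ when they coincide. Thus
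\begin{equation}
\Box(IJ)=(Q_a-\kappa\,\Box S)\,IJ,\qquad Q_a=\tfrac12\sum_i\epsilon_i\big(-\kappa\,\partial_iS+\tfrac i2p_a\epsilon_i\big)^2 .
\end{equation}
The mixed primed--unprimed terms drop out of $\Box S$, leaving
\begin{equation}
\Box S=2\sum_{i,j}\delta_\eta(x_i-y_j)-2\sum_{i,j}\delta_\eta(x_i'-y_j').
\end{equation}
These are exactly the interactions before and after the step. If $h_\kappa'$ acts on the primed coordinates, we conclude that
\begin{equation}\label{eq:kernel}
(h_\kappa-h_\kappa')\,IJ=-Q_a\,IJ .
\end{equation}

Integrating $IJ$ against a smooth compactly supported function of $(x,y)$ gives a smooth compactly supported function of $(x',y')$. Equation (\ref{eq:kernel}) can therefore be applied to one step after another. This yields the regularised version of (\ref{eq:intertwine}), with $-\sum_aQ_a$ in place of $|p|^2/4-M\kappa^2$.

We now let $\eta\to0$. For an $\uparrow$ coordinate, $\partial_iS$ converges boundedly and almost everywhere to $\epsilon_i[2n_\downarrow(z_i)-1]=\pm1$, and similarly for a $\downarrow$ coordinate. We also have $\sum_i\partial_iS=0$ and $\sum_i\epsilon_i=2$. Hence $Q_a\to\kappa^2-p_a^2/4$. The pattern integral converges locally uniformly to a continuous function, so its product with $\delta_\eta$ converges as well. This proves (\ref{eq:intertwine}).

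As a check, take $p=0$ and let $g$ be the harmonic polynomial $V(s)=\prod_{i<j}(s_j-s_i)$. The resulting solution is positive, and the argument of (\ref{eq:super}) recovers the Bethe-ansatz threshold
\begin{equation}\label{eq:free}
h_\kappa\ge-M\kappa^2 .
\end{equation}

\section{Dimer positions as a matrix}
\label{sec:matrix}

The $M$ coordinates $Z_a$ account for a zero-point energy $M/2$ in the trap. They miss the Pauli repulsion between dimers. We recover it by showing that the $Z_a$ can be treated as the diagonal of an $M\times M$ Hermitian matrix $\Zm$, which has $M^2$ real coordinates.

The precise statement is as follows. For each ordered $(x,y)$ there is a \emph{positive} measure $dm(\St,\Zm,s)$ of compact support with two properties:
\begin{itemize}
\item[(a)] It is invariant under $\Zm\to U\Zm U^\dagger$ for all unitary $U$.
\item[(b)] The distribution of $(\St,\Zm_{11},\dots,\Zm_{MM},s)$ under $dm$ equals that of $(\St,Z_1,\dots,Z_M,s)$ under the volume measure on patterns.
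\end{itemize}

We derive this from a theorem on semistandard Young tableaux. The content of a cell is its column index minus its row index. Fix two skew shapes, and let $T$ and $T'$ be semistandard fillings of them with the letters $1,\dots,M$. An inversion is a pair consisting of an entry $a$ of $T$ at content $j$ and an entry $a'$ of $T'$ at content $j'$, such that either $j=j'$ and $a>a'$, or $j=j'+1$ and $a<a'$. Let $w_a$ be the total number of entries equal to $a$. The theorem states that, for each integer $l$,
\begin{equation}\label{eq:LLT}
\sum_{{\rm inv}(T,T')=l}t_1^{w_1}\cdots t_M^{w_M}=\sum_\tau C_{l\tau}\,s_\tau(t_1,\dots,t_M),\qquad C_{l\tau}\ge0 ,
\end{equation}
where the $s_\tau$ are Schur polynomials. This is the Schur positivity of the Lascoux--Leclerc--Thibon polynomials \cite{LLT} for two shapes. It is due to Carr\'e and Leclerc \cite{CL} and van Leeuwen \cite{vL}; see \cite{HHL,Blasiak} for the formulation by inversions. A different scaling limit of these polynomials is studied in \cite{ABW}.

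By a translation we may assume that all coordinates are positive. Let $\lambda$ and $\mu$ be the partitions with parts $\lfloor nx_i\rfloor$ and $\lfloor ny_j\rfloor$, where $n$ is a large integer. Consider weakly interlacing patterns on the grid $\mathbb Z/n$ with top rows $\lambda/n$ and $\mu/n$ and bottom row $s=\lambda^0/n$. They correspond one-to-one to pairs $(T,T')$ of shapes $\lambda/\lambda^0$ and $\mu$, with the letter $a$ filling the cells added in step $a$. In particular, $w_a=2nZ_a$.

Let $X_j$ and $Y_j$ be the sets of letters at content $j$ in $T$ and in $T'$. No letter is repeated on a diagonal. Up to bounded shifts of the endpoints, the contents occupied by $a$ in $T$ form $n$ times the set $\{z>0:n_\uparrow(z)=0\}$ of step $a$. This set consists of at most $N$ intervals. The same holds for $T'$ and $n_\downarrow$. It follows that $X_{j+1}=X_j$ for all but a bounded number of $j$. By (\ref{eq:Sint}), it also follows that $\sum_j|X_j\triangle Y_j|=n\St+O(1)$, where $\triangle$ is the symmetric difference.

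When $X_{j+1}=X_j$, every pair of unequal letters in $X_j\times Y_j$ gives exactly one inversion involving $Y_j$. Therefore
\begin{equation}\label{eq:inv}
{\rm inv}(T,T')=\sum_j\big(|X_j||Y_j|-|X_j\cap Y_j|\big)+O(1)=l_0+\tfrac12n\St+O(1).
\end{equation}
Here $l_0=\sum_j(|X_j||Y_j|-\frac12|X_j|-\frac12|Y_j|)$ depends only on the two shapes. The errors are bounded in terms of $N$ and $M$.

For each $\lambda^0$, $l$ and $\tau$, we place the nonnegative mass $n^{-M(N-1)}C_{l\tau}s_\tau(1,\dots,1)$ at
\begin{equation}
\St=\frac{2(l-l_0)}n,\qquad \Zm=U\,\frac{{\rm diag}(\tau)}{2n}\,U^\dagger,\qquad s=\frac{\lambda^0}n ,
\end{equation}
and average over $U$ with the Haar measure. These measures satisfy (a). Their masses and supports are bounded uniformly in $n$, so a subsequence converges weakly to a measure $dm$. Weyl's character formula and the Harish-Chandra integral \cite{HC,Heckman} give
\begin{equation}
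\frac{s_\tau(e^{ip_1/2n},\dots,e^{ip_M/2n})}{s_\tau(1,\dots,1)}=\int dU\,e^{i\sum_ap_a\Zm_{aa}}+O(1/n)
\end{equation}
at fixed $p$, uniformly for bounded $\tau/n$. Now integrate $e^{i\sum_ap_a\Zm_{aa}}$ times a continuous function of $(\St,s)$ against the $n$th measure. By (\ref{eq:LLT}) and (\ref{eq:inv}), the result is a Riemann sum for the corresponding pattern integral, up to an error that vanishes as $n\to\infty$. This proves (b).

Two consequences will be needed. First, (\ref{eq:patternineq}) holds for the diagonal of every matrix in the support of $dm$. By (a) we may diagonalise that matrix, so throughout the support
\begin{equation}\label{eq:support}
\tfrac12\rho^2-W\ \ge\ \frac{\St^2}{4M},\qquad W=\tr\Zm^2+\tfrac12|s|^2 .
\end{equation}

Second, define $\Phi[F]=\int e^{-\kappa\St}F\,dm$ as a function of $(x,y)$. For $F=e^{i\tr(\mathsf p\Zm)}g(s)$ with $\mathsf p$ Hermitian, (a) and (b) show that $\Phi[F]$ is the integral in (\ref{eq:intertwine}), with $p$ the eigenvalues of $\mathsf p$. Now let $F$ be a Gaussian in $\Zm$ times $g(s)$. By Fourier superposition, $\Phi[F]$ is locally Lipschitz and
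\begin{align}
h_\kappa\Phi[F]&=\Phi\big[(\tilde h-M\kappa^2)F\big],& \tilde h&=-\tfrac14\nabla_\Zm^2-\tfrac12\nabla_s^2,\label{eq:hPhi}\\
\mathcal D\,\Phi[F]&=\Phi\big[(\tilde{\mathcal D}+M(N-1)-\kappa\St)F\big],& \tilde{\mathcal D}&=\Zm\cdot\nabla_\Zm+s\cdot\nabla_s .\label{eq:DPhi}
\end{align}
Here $\mathcal D=x\cdot\nabla_x+y\cdot\nabla_y$, and $\nabla_\Zm$ refers to the Euclidean norm $(\tr\Zm^2)^{1/2}$. Equation (\ref{eq:DPhi}) follows by rescaling all $M(N-1)$ variables of the pattern together with $(x,y)$.

\section{Two-atom system}
\label{sec:twobody}

We collect here the two-body facts used below. Let $e(\kappa)$ be the lowest eigenvalue of $-\partial_r^2+r^2/4-2\kappa\delta(r)$. It is concave and strictly decreasing, and $\mathcal E_\kappa(1,1)=e(\kappa)+\frac12$. Let $G(E)$ be the oscillator Green's function at the origin. The one- and two-channel energies obey $2\kappa G(e)=1$ \cite{Busch} and $E_2=\bar\nu-\alpha^2G(E_2)$ \cite{DHL}. Setting $\kappa_*=1/[2G(E_2)]$, we have
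\begin{equation}\label{eq:match}
E_2=e(\kappa_*)=c(\kappa_*).
\end{equation}
As $\bar\nu$ decreases from $+\infty$ to $-\infty$, $\kappa_*$ increases from 0 to $\infty$.

Our many-body bound will involve the function
\begin{equation}\label{eq:f}
f_\ell(\kappa)=\sup_{0\le\beta<1}\Big[\ell\beta-\frac{\kappa^2}{1-\beta^2}\Big].
\end{equation}
It increases with $\ell$. As a function of $\kappa\ge0$, it is continuous and decreases to $-\infty$. We will need
\begin{equation}\label{eq:fe}
f_1(\kappa)>e(\kappa)\qquad\text{for all }\kappa>0 .
\end{equation}
The trial functions $e^{-r^2/4}$ and $e^{-\kappa|r|}$ give $e\le\frac12-\kappa\sqrt{2/\pi}$ and $e\le-\kappa^2+1/(8\kappa^2)$. For $\kappa^2\le\frac13$, the choice $\beta=\frac12$ gives $f_1\ge\frac12-\frac43\kappa^2$. This exceeds the first bound because $\frac{16}{27}<\frac2\pi$. For $\kappa^2\ge\frac13$, the choice $\beta=1/(6\kappa^2)\le\frac12$ gives $f_1\ge-\kappa^2+(\frac16-\frac1{27})/\kappa^2$. This exceeds the second bound because $\frac7{54}>\frac18$.

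For $r\ge0$, the one-channel ground state is $\varphi=e^{-r^2/4}\phi(r)$, where
\begin{equation}
\phi(r)\propto\int_0^\infty dt\;t^{-e(\kappa)-1/2}\exp(-t^2/2-tr),\qquad \phi(0)=1,\quad\phi'(0)=-\kappa .
\end{equation}
The function $\phi$ is decreasing and log-convex, so $\kappa+\phi'/\phi\ge0$. Put $q=-\varphi'/\varphi$. The Schr\"odinger equation gives $(q'\varphi^2)'=-r\varphi^2/2$, and hence $q'(r)\varphi(r)^2=\frac12\int_r^\infty t\varphi(t)^2dt$. Thus $q\ge\kappa$. Using $\varphi(t)\le\varphi(r)e^{-\kappa(t-r)}$ in the same integral then gives $q'\le r/(4\kappa)+1/(8\kappa^2)$. Since $\kappa+\phi'/\phi=r/2-(q-\kappa)$, we find
\begin{equation}\label{eq:phi}
0\le\kappa+\frac{\phi'}\phi\le\frac r2,\qquad
e^{-\kappa r}\le\phi\le e^{-\kappa r+r^2/4},\qquad
\kappa+\frac{\phi'}{\phi}=\frac r2\big[1+O(1/\kappa)\big].
\end{equation}
The last relation holds uniformly for bounded $r$ as $\kappa\to\infty$.

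\section{Results for any number of atoms}
\label{sec:results}

We begin with the one-channel model. For $0\le\beta<1$, take
\begin{equation}
\Psi=e^{-\beta\rho^2/2}\,\Phi[F],\qquad F=V(s)\,e^{-(1-\beta)W}.
\end{equation}
This function is positive in the ordered region. The state $V(s)e^{-W}$ is an eigenfunction of $\tilde h+W$ with energy $(M^2+P^2)/2$, since it describes $M^2$ oscillators and $P$ free fermions. Commuting the Gaussian factors through the derivatives gives
\begin{align}
e^{\beta\rho^2/2}H_\kappa e^{-\beta\rho^2/2}&=h_\kappa+\beta\mathcal D+\tfrac12\beta(N+M)+\tfrac12(1-\beta^2)\rho^2,\\
(\tilde h+\beta\tilde{\mathcal D})F&=\big[\tfrac12(M^2+P^2)-\tfrac12\beta(M^2+P)-(1-\beta^2)W\big]F .
\end{align}
With (\ref{eq:hPhi}) and (\ref{eq:DPhi}), these yield $H_\kappa\Psi=e^{-\beta\rho^2/2}\Phi[E_{\rm loc}F]$, where
\begin{equation}
E_{\rm loc}=\tfrac12(M^2+P^2)-M\kappa^2+\beta M\big(N-\tfrac12M\big)-\beta\kappa\St+(1-\beta^2)\big(\tfrac12\rho^2-W\big).
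\end{equation}
By (\ref{eq:support}), the last two terms add up to at least
\begin{equation}
-\beta\kappa\St+(1-\beta^2)\frac{\St^2}{4M}\ \ge\ -\frac{M\beta^2\kappa^2}{1-\beta^2}.
\end{equation}
Both $F$ and $dm$ are nonnegative, so $\Psi$ is a supersolution. Applying (\ref{eq:super}) and optimising over $\beta$, we obtain
\begin{equation}\label{eq:GYbound}
\boxed{\ \mathcal E_\kappa(N,M)\ \ge\ \tfrac12M^2+\tfrac12(N-M)^2+M f_{N-M/2}(\kappa)\ }
\end{equation}
for all $N\ge M\ge1$ and $\kappa\ge0$.

We can now return to the two-channel model. Equation (\ref{eq:compare}) gives
\begin{equation}\label{eq:sectors}
\Delta(N,M)\ \ge\ \min_{0\le k\le M}\Big\{\gamma_k+(M-k)\big[c(\kappa_{k+1})-E_2\big]\Big\},
\end{equation}
where $\gamma_k=\mathcal E_{\kappa_k}(P+k,k)-k(E_2+\frac12)-\frac12P^2$. We have $\gamma_0=0$. For $k\ge1$, (\ref{eq:GYbound}) gives $\gamma_k\ge k[f_1(\kappa_k)-E_2]$ whenever $P+k/2\ge1$. The only exception is $(P,k)=(0,1)$, for which $\gamma_1=e(\kappa_1)-E_2$.

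Let $\bar\kappa$ be the unique solution of $c(\bar\kappa)=f_1(\bar\kappa)$. Since $c$ increases and $f_1$ decreases, (\ref{eq:match}) and (\ref{eq:fe}) imply $\bar\kappa>\kappa_*$. The numbers
\begin{equation}\label{eq:Delta0}
A_1=c(\bar\kappa)-E_2,\qquad A_2=E_2-e(\bar\kappa),\qquad \Delta_0=\frac{A_1^2}{2A_1+A_2}
\end{equation}
are therefore strictly positive. They depend only on $\alpha$ and $\bar\nu$.

If $P\ge1$, we choose all $\kappa_k=\bar\kappa$. Every term in (\ref{eq:sectors}) is then at least $MA_1>M\Delta_0$.

If $P=0$ and $M\ge2$, we keep $\kappa_k=\bar\kappa$ for $k\ge2$ and set $\kappa_1=(1-\xi)\kappa_*+\xi\bar\kappa$, with $\xi=A_1/(2A_1+A_2)$. The terms with $k\ge2$ are again at least $MA_1$. By concavity of $c$, the term $k=0$ is at least $M\xi A_1=M\Delta_0$. By concavity of $e$, the term $k=1$ is at least $(M-1)A_1-\xi A_2=(M-2)A_1+2\Delta_0\ge M\Delta_0$.

An upper bound follows from the trial state with $M$ molecules in their lowest orbital and a Fermi sea of $P$ atoms. Altogether,
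\begin{equation}\label{eq:twosided}
\boxed{\ 0<M\Delta_0\ \le\ \Delta(N,M)\ \le\ M(\bar\nu-E_2)\ }
\end{equation}
for all $N\ge2$ and $1\le M\le N$. This proves (\ref{eq:main}). Since $\bar\nu-E_2=\alpha^2/(2\kappa_*)$ vanishes as $\bar\nu\to-\infty$, the first two terms of (\ref{eq:main}) are exact in that limit.

Consider next a lattice of $\mathcal N_s$ wells at zero tunnelling, with total atom numbers $\mathcal N_\downarrow\le\mathcal N_\uparrow\le\mathcal N_s$. Let $E_b=\frac12-E_2>0$ be the dimer binding energy. The model is symmetric between the two species, so a well with arbitrary occupations $(N_i,M_i)$ has energy
\begin{equation}
\tfrac12(N_i+M_i)-E_b\min(N_i,M_i)+\tfrac12P_i(P_i-1)+\Delta_i,\qquad P_i=|N_i-M_i| .
\end{equation}
The excess $\Delta_i$ vanishes for a single dimer and for a well with at most one species. Otherwise it obeys (\ref{eq:twosided}). The last two terms thus vanish if $N_i,M_i\le1$, and add up to at least $\min(1,\Delta_0)$ in every other case. Moreover, $\sum_i\min(N_i,M_i)\le\mathcal N_\downarrow$.

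It follows that the ground states have exactly $\mathcal N_\downarrow$ wells with one dimer and $\mathcal N_\uparrow-\mathcal N_\downarrow$ wells with one $\uparrow$ atom, the rest being empty. Every other set of occupations costs at least $\min(1,E_b,\Delta_0)$, whatever the size of the lattice. For the equal mixture with two atoms per site considered in \cite{DHL}, the uniform state is the unique ground state.

Finally, we turn to level crossings. Both sides of (\ref{eq:compare}) commute with inversion, so the inequality holds separately for each parity.

For $\bar\nu\to+\infty$, choose $\kappa_k=\alpha^2/\bar\nu$, so that $c=\bar\nu/2$. The sectors containing molecules move to infinite energy, and the remaining sector tends to the ideal gas. The ideal ground state is an admissible trial state, and the lowest ideal state of the other parity lies one quantum higher. The true ground state therefore has parity $(-1)^{[N(N-1)+M(M-1)]/2}$ at large $\bar\nu$.

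For $\bar\nu\to-\infty$, choose $\kappa_k=M\alpha^2$, so that $Mc=M\bar\nu-\frac12$. The sectors with $k\ge1$ now lie arbitrarily far above $M\bar\nu$. The trial state used in (\ref{eq:twosided}) has parity $(-1)^{P(P-1)/2}$, and all states of the other parity eventually lie at least $\frac12$ above it.

The two limiting parities differ by the factor $(-1)^{MP}$. The lowest level of each parity is continuous in $\bar\nu$. Hence, for every coupling, the ground state undergoes a level crossing whenever $M$ is odd and $N$ is even. The crossing found in \cite{DHL} is the first member of this family.

\section{Results for three atoms}
\label{sec:three}

For three atoms, the even-parity gap tends to zero as $\bar\nu\to-\infty$, by (\ref{eq:twosided}). We now determine the minimum of the odd-parity gap $\Delta_-=E_3^{\rm odd}-E_2-\frac12$. Throughout this section $\kappa=\kappa_*$. We will show that
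\begin{equation}\label{eq:law}
\frac{\Delta_-}{\Lambda}\to1,\qquad \Lambda=\sqrt{\frac3{2\pi}}\,\Big(\frac1\kappa+\frac{2\kappa^4}{\alpha^2}\Big),
\end{equation}
along any sequence of parameters for which either $\Lambda$ or $\Delta_-$ tends to zero.

We remove the centre of mass and use the coordinates $r=x_1-y$ and $R=x_2-(x_1+y)/2$. We also write $D=x_2-x_1=R-r/2$. Exchange and inversion reduce the open channel to the wedge $\Omega=\{-2R/3<r<2R\}$. An odd state vanishes on the edge $D=0$ and obeys a Neumann condition on the other edge. Its closed-channel amplitude $b(R)$ is defined for $R>0$, with $b(0)=0$. With a suitable sign for $b$, the energy is
\begin{equation}
\int_\Omega\Big[(\partial_r\psi)^2+\tfrac34(\partial_R\psi)^2+\big(\tfrac14r^2+\tfrac13R^2\big)\psi^2\Big]
+\int_0^\infty dR\,\Big[\tfrac34b'^2+\big(\tfrac13R^2+\bar\nu\big)b^2-2\alpha\,b\,\psi(0,R)\Big].
\end{equation}

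Let $u=u_0e^{-R^2/3}$ with $u_0^2=\sqrt{8/(3\pi)}$, so that $\int_0^\infty u^2dR=1$. Define
\begin{equation}
\Xi=u(R)\,e^{-r^2/4}\times
\begin{cases}\phi(r)-\phi(R+r/2),& r\ge0,\\ \phi(-r)+\phi(R+r/2)-2\phi(D),& r\le0 .\end{cases}
\end{equation}
This function is continuous and positive in $\Omega$, and it satisfies both boundary conditions. Each term is a pair wavefunction times the ground state of the third atom. Away from $r=0$, it therefore solves the oscillator equation at energy $E_2+\frac12$. At $r=0$ we have $\Xi=u[1-\phi(R)]$, and $\partial_r\Xi$ jumps by $-2u[\kappa+\phi'(R)]$. For the relative motion this gives
\begin{equation}
\big(H_\kappa-E_2-\tfrac12\big)\Xi=2u\,[\kappa\phi(R)+\phi'(R)]\,\delta(r).
\end{equation}

We substitute $\psi=\sqrt\kappa\,\Xi v$ and $b=\sqrt\zeta\,uw$, where $\zeta=4\kappa^3/\alpha^2$, and write $v_0(R)=v(0,R)$. Using (\ref{eq:match}) and integrating by parts, we find that $\Delta_-$ is the minimum of
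\begin{align}\label{eq:four}
&\kappa\int_\Omega\Xi^2\big[(\partial_rv)^2+\tfrac34(\partial_Rv)^2\big]
+2\kappa\int_0^\infty u^2(1-\phi)(\kappa\phi+\phi')\,v_0^2\,dR\nonumber\\
&\qquad+\tfrac34\zeta\int_0^\infty u^2w'^2\,dR+2\kappa^2\int_0^\infty u^2\big[w-(1-\phi)v_0\big]^2dR
\end{align}
subject to $\kappa\int_\Omega\Xi^2v^2+\zeta\int u^2w^2=1$ and $w(0)=0$. By (\ref{eq:phi}), all four terms are nonnegative.

Under either hypothesis of (\ref{eq:law}), $\kappa\to\infty$. This is clear if $\Lambda\to0$. If $\Delta_-\to0$, it follows from $\Delta_-\ge\min\{1,f_{3/2}(\kappa)-e(\kappa)\}$. That bound is a consequence of (\ref{eq:compare}) and (\ref{eq:GYbound}), and its right side is continuous and positive for $\kappa\ge0$.

Let $\Omega_L$ be the triangle $\Omega\cap\{R<L\}$. For large $\kappa$, (\ref{eq:phi}) shows that on $\Omega_L$ the function $\Xi$ lies between two positive multiples of
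\begin{equation}\label{eq:weight}
e^{-\kappa|r|}\min(1,\kappa D),
\end{equation}
with constants depending only on $L$. For $r\ge0$ this follows from $R+r/2=r+D$. For $r\le0$ we use $0\le\phi(R+r/2)-\phi(D)\le\phi(-r)-\phi(D)$ and $D/2\le D+r\le D$. Dominated convergence in the variables $(\kappa r,R)$ then gives
\begin{equation}\label{eq:norm}
\kappa\int_{\Omega_L}\Xi^2\to\int_0^Lu^2dR .
\end{equation}

For the upper bound, we take $v=1$ and $w=1-\phi$. The first and last terms of (\ref{eq:four}) vanish. By (\ref{eq:phi}), the second term is at most $\kappa u_0^2\int R(e^{-\kappa R}-e^{-2\kappa R})dR=3u_0^2/(4\kappa)$, and the third is at most $3u_0^2\zeta\kappa/8$. These add up to $\Lambda$. The norm is at least $1-o(1)$ by (\ref{eq:norm}). Hence $\limsup\Delta_-/\Lambda\le1$, and $\Delta_-\to0$ under either hypothesis.

For the lower bound, we take the normalised minimiser. Each term of (\ref{eq:four}) is at most $\Delta_-$. An odd closed-channel state carries at least one oscillator quantum, so the third term gives $\|b\|^2\le\Delta_-\to0$. Equation (\ref{eq:free}) bounds the trap energy in the open channel by $E_2+\kappa^2+\frac12+\Delta_-$, which is eventually less than 1. The weight of $\psi$ outside $\Omega_L$ is therefore at most $3/L^2$.

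We now use the weighted Payne--Weinberger inequality \cite{PW}. For a log-concave weight $\varrho$ on a convex domain of diameter $d$, it states that $\min_a\int\varrho(v-a)^2\le(d/\pi)^2\int\varrho|\nabla v|^2$. The square of (\ref{eq:weight}) is log-concave on $\Omega_L$. Together with (\ref{eq:norm}), this shows that along a subsequence there is a constant $a$ with
\begin{equation}\label{eq:const}
\kappa\int_{\Omega_L}\Xi^2\big[(v-a)^2+|\nabla v|^2\big]\to0,\qquad a^2\ge1-3/L^2 .
\end{equation}

Fix $\eta>0$. On the strip $|r|<\eta/(2\kappa)$, $\eta/\kappa<R<L$, the function $\Xi$ is bounded below uniformly in $\kappa$. Let $\bar v(R)$ be the average of $v$ across the strip. By (\ref{eq:const}), $\bar v-a$ and its derivative tend to zero in $L^2$, so $\bar v\to a$ uniformly. On the same strip,
\begin{equation}
\int(v_0-\bar v)^2dR\le\frac\eta\kappa\iint(\partial_rv)^2=o(\kappa^{-2}).
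\end{equation}
In the variable $t=\kappa R$, it follows that $v_0\to a$ locally in $L^2(0,\infty)$. The last term of (\ref{eq:four}) then forces $w\to a(1-e^{-t})$ in the same sense.

By (\ref{eq:phi}), $2\kappa(\kappa\phi+\phi')\to te^{-t}$ locally uniformly. The second term of (\ref{eq:four}) is thus at least $[a^2-o(1)]\,3u_0^2/(4\kappa)$. By lower semicontinuity of $\int(\partial_tw)^2dt$, the third term is at least $[a^2-o(1)]\,3u_0^2\zeta\kappa/8$. The argument applies to every subsequence, so $\liminf\Delta_-/\Lambda\ge1-3/L^2$. Letting $L\to\infty$ proves (\ref{eq:law}).

At fixed $\alpha$, the function $\Lambda$ has its minimum at $\kappa^5=\alpha^2/8$, that is, at $\kappa=\tilde\alpha^{2/5}/\sqrt2$. We apply (\ref{eq:law}) both to this choice and to the detuning that minimises $\Delta_-$. For $\tilde\alpha\to\infty$, with units restored, the result is
\begin{equation}\label{eq:min}
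\boxed{\ \min_{\bar\nu}\Delta_-\sim\frac54\sqrt{\frac3\pi}\;\tilde\alpha^{-2/5}\,\hbar\omega,
\qquad\text{attained at}\quad\frac{\bar\nu\hbar\omega d_r}{\alpha^2}\sim\tilde\alpha^{-2/5}\ }
\end{equation}
where $\sim$ means that the ratio tends to 1. At $\tilde\alpha=100$ this formula gives $0.19\hbar\omega$, in agreement with the numerical value $0.2\hbar\omega$ of \cite{DHL}.

\section{Comparison with one-channel model}
\label{sec:onechannel}

At $\kappa=0$, the right side of (\ref{eq:GYbound}) equals $(N^2+M^2)/2$, the exact energy of the ideal gas. As $\kappa\to\infty$, it becomes $-M\kappa^2+(M^2+P^2)/2+o(1)$. This is the energy of separate Fermi seas of dimers and unpaired atoms, which is the strong-coupling limit found in \cite{Backert}. By (\ref{eq:fe}), that limiting picture is a strict lower bound at every coupling, even with the exact energy of a trapped dimer:
\begin{equation}
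\mathcal E_\kappa(N,M)>Me(\kappa)+\tfrac12(M^2+P^2)\qquad(N\ge2).
\end{equation}

We can compare the two models at equal dimer energy by setting $\kappa=\kappa_*$. The one-channel excess energy is then greater than $M(M-1)/2$, while the two-channel excess is at most $M(\bar\nu-E_2)$. The one-channel model therefore overestimates the energy by at least $M[(M-1)/2-(\bar\nu-E_2)]$. This is positive at any fixed coupling and detuning once the well holds enough pairs, because closed-channel molecules can share an orbital.

For three atoms, deleting the closed-channel terms in section \ref{sec:three} leaves the first term of $\Lambda$. This term agrees with the expansion of the odd-wave result of \cite{Backert}. The minimum (\ref{eq:min}) arises from its competition with the second term, which is the kinetic energy of the node in the molecular amplitude. The ratio of the two-channel gap to the one-channel gap is asymptotically $1+2\kappa_*^5/\alpha^2$, and equals $5/4$ at the minimum. Agreement to small relative error thus requires $\bar\nu\hbar\omega d_r/\alpha^2\gg\tilde\alpha^{-2/5}$. This is more restrictive than the weak-binding condition of \cite{DHL}, in which the exponent is $-2/3$.

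\section{Summary and Discussion}
\label{sec:summary}

We have proved that equal-mass fermions in 1D harmonic wells gain no energy by forming clusters larger than a dimer, for any atom numbers, Feshbach coupling and detuning. The positive gap and the level crossing seen numerically for three atoms in \cite{DHL} are special cases of the results of section \ref{sec:results}. The size of the gap at its odd-parity minimum is explained by (\ref{eq:min}).

The constant $\Delta_0$ is not optimised, and we have not shown that the level crossing is unique. At fractional filling, the spatial arrangement of the occupied wells is degenerate at zero tunnelling, and we have not studied how tunnelling lifts this degeneracy.

Like the calculation in \cite{DHL}, our model omits background scattering and the internal structure of the closed-channel molecule. It was suggested there that a residual atom--molecule attraction might favour triple occupation. Equation (\ref{eq:twosided}) shows that a correction which lowers the excess energy by less than $\Delta_0$ per pair cannot bind any cluster. On the other hand, (\ref{eq:min}) shows that the margin on the odd three-atom branch shrinks as $\tilde\alpha^{-2/5}$, so a progressively smaller shift would suffice as the resonance becomes broader.

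\end{document}
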